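# Multistability of Open and Reversible Reaction Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For large classes of mass-action networks of arbitrary dimension, we show that a network admits two stable positive steady states as soon as it admits two positive steady states. (1) This holds for all weakly reversible networks that are fully open or reversibly generated from their inflows, and for closed reversible enzyme networks with a bipartite binding graph. (2) It also holds for open reactors with irreversible reactions, under a condition on autocatalysis that every mass-conserving association–dissociation mechanism satisfies. (3) If such an open network has at most $N$ positive steady states, with $N$ attained, and is minimally multistationary, then $N$ is odd and the maximum number of stable positive steady states is $\frac{N+1}{2}$. A two-species example shows that reversibility alone is not enough.

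**Keywords.** reaction networks, mass-action kinetics, multistationarity, multistability, weak reversibility, open reactors

**AMS subject classifications.** 92C42, 92C45, 34D20

## 1. Introduction

Two questions connect the algebra of a reaction network to its dynamics. The first was asked by Tang and Wang [22] and, in a more specific form, by Tang and Zhang [24], who also asked the second.

**Question 1.1.** *Under which conditions does a network that admits several positive steady states admit several stable ones?*

**Question 1.2.** *What does the maximum number of positive steady states say about the maximum number of stable ones?*

A biochemical switch needs two stable steady states. Most of the theory, however, detects only multiple steady states (e.g., [6, 7, 9, 18]). Stability is then checked separately, by numerical computation or by Routh–Hurwitz determinants [25], and these determinants quickly become too large to handle.

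The answers known to us concern low dimensions or particular families. For one-dimensional stoichiometric subspaces, Tang and Zhang [24] answer Question 1.2 and find a network with three positive steady states that is not multistable. There are results for networks with two reactions [20], open networks with one non-flow reaction [11], phosphorylation cycles [13], and quadratic zero-one networks with three species [23]. Tang and Wang [22] prove bistability of the open sequestration networks by constructing their steady states. In general dimension, multistationarity implies *nondegenerate* multistationarity under mild assumptions [12], but this gives no information on stability.

We give structural answers that place no bound on the dimension or on the number of reactions.

- **(1)** Multistationarity and multistability are equivalent for every weakly reversible network that satisfies a combinatorial buffering condition (Theorem 3.2). All fully open networks satisfy this condition. The equivalence also holds for closed reversible enzyme networks with a bipartite binding graph (Theorem 3.4).
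- **(2)** The equivalence holds for open reactors with irreversible reactions and entrapped species, under a condition on autocatalysis (Theorem 3.6). This covers mass-conserving association–dissociation mechanisms (Corollary 3.7) and gene regulatory networks.
- **(3)** For the minimally multistationary open networks in these classes, the maximum number $N$ of positive steady states is odd, and the maximum number of stable ones is $\frac{N+1}{2}$ (Theorem 3.8).
- **(4)** There is a reversible network with two species that admits three nondegenerate positive steady states and is not multistable (Theorem 3.9).

By (1) and (2), every criterion for multistationarity is a criterion for multistability in these classes. In particular, multistability is decided by the sign of one determinant. As in [24], these are statements about networks: the parameters that give multistability may differ from a given witness of multistationarity.

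The idea is to delete species and restore them one at a time, stopping at the first network that is multistationary. At that stage the steady states lie on one curve, so they are the zeros of a univariate function, as in dimension one. Moreover, all proper leading principal minors of the Jacobian have the signs required for stability. A single rescaling of the concentrations then stabilizes every second zero.

Several ingredients are known. The matrix argument is that of Fisher and Fuller [15], and the rescaling goes back to Clarke [5]. Vassena [26] combines these two to find periodic orbits. Our lifting lemmas are variants of results in [2, 3, 14, 17], and the perturbation of multiple zeros follows [24]. The new step is to obtain the Fisher–Fuller signs, at several steady states at once, from the minimality of a multistationary network.

Section 2 fixes notation, and Section 3 states the results with examples. Section 4 contains two elementary lemmas. Section 5 develops the induction on species, and Section 6 verifies the sign condition that it needs. We prove the positive results in Section 7 and construct the reversible example in Section 8. Section 9 lists what remains open.

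## 2. Background

### 2.1. Chemical reaction networks

A *network* $G$ has species $X_1,\dots,X_s$ and reactions $\alpha_j\to\beta_j$ for $j=1,\dots,m$, with complexes $\alpha_j,\beta_j\in\mathbb Z_{\ge0}^s$. Put $\nu_j=\beta_j-\alpha_j$. For rate constants $\kappa\in\mathbb R_{>0}^m$, the mass-action system is
$$\dot x=f(\kappa;x):=\sum_{j=1}^m\kappa_jx^{\alpha_j}\nu_j .$$
Let $\mathcal N$ and $\mathcal A$ be the matrices with columns $\nu_j$ and $\alpha_j$. The *stoichiometric subspace* is $S=\operatorname{im}\mathcal N$. Put $d=s-\dim S$, and let $W$ be a $d\times s$ matrix with kernel $S$. A *class* is a nonempty set $\{x\in\mathbb R^s_{>0}: Wx=c\}$.

The network is *reversible* if it contains the reverse of each reaction, and *weakly reversible* if each reaction lies on a directed cycle. It is *endotactic* [8] if, for every $u\in\mathbb R^s$ and every $j$ with $u\cdot\nu_j>0$, there is a $j'$ with
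$$u\cdot\nu_{j'}<0\quad\text{and}\quad u\cdot\alpha_{j'}>u\cdot\alpha_j .$$
Weakly reversible networks are endotactic: on a cycle through reaction $j$, take a reaction that descends from the largest value of $u$.

The network is *conservative* if $S^\perp$ contains a positive vector. A species $X_i$ is *open* if $G$ contains the *flow reactions* $0\rightleftharpoons X_i$. The network is *fully open* if all species are open.

For a set $T$ of species, $G\setminus T$ is obtained by erasing the species of $T$ from every complex. We keep all $m$ reactions, even if some become repeated or trivial; merging or discarding them would give the same family of vector fields. Holding the concentrations in $T$ fixed gives a mass-action system of $G\setminus T$, with those concentrations absorbed into the rate constants. If $G$ is endotactic, then so is $G\setminus T$, as one sees by taking $u=0$ on $T$.

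### 2.2. Multistationarity and multistability

A *steady state* is a point $x\in\mathbb R^s_{>0}$ with $f(\kappa;x)=0$. Thus all our steady states are positive. Define
$$\Delta(\kappa;x):=\det\bigl(-\operatorname{Jac}_f(x)|_S\bigr).$$
A steady state is *nondegenerate* if $\Delta\neq0$. It is *stable* if $\operatorname{Jac}_f(x)|_S$ is *Hurwitz*, that is, all its eigenvalues have negative real parts. A stable steady state has $\Delta>0$.

We write $cap_{pos}(G)$, $cap_{nondeg}(G)$ and $cap_{stab}(G)$ for the maximum numbers of steady states, nondegenerate steady states and stable steady states in one class, over all rate constants and classes. The network admits *multistationarity* if $cap_{pos}(G)\ge2$, and *multistability* if $cap_{stab}(G)\ge2$.

We call $G$ *monostable* if, for every $\kappa$, each class contains exactly one steady state and this steady state is stable. Weakly reversible networks of deficiency zero are monostable [10]. These include the weakly reversible networks in which every reaction converts one molecule into another. The network with no species counts as monostable and conservative.

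## 3. Main Results

We compare three statements about a network $G$.

- **(i)** $G$ admits multistationarity.
- **(ii)** For some rate constants, $G$ has a steady state with $\Delta\le0$.
- **(iii)** $G$ admits multistability.

**Definition 3.1.** Let $T$ be a set of species and let $X_i\notin T$. A *buffer for $X_i$ over $T$* is a pair of reactions $\alpha\rightleftharpoons\alpha+pe_i$ of $G\setminus T$, with $p\ge1$.

The set $T$ *generates* $G$ if the other species can be listed so that each has a buffer over the union of $T$ and the species listed before it.

A *reservoir set* is a set of $d$ species whose columns in $W$ are linearly independent. The network is *buffered* if every reservoir set generates it.

If the empty set generates $G$, then $S=\mathbb R^s$ and $G$ is buffered. This is the case for every fully open network. It is also the case if only some species are open and the others can be formed from them, one new species at a time, by reversible reactions. The remaining reactions are arbitrary.

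**Theorem 3.2.** *If $G$ is buffered and endotactic (for instance, weakly reversible), then (i), (ii) and (iii) are equivalent.*

The next result concerns networks with no flows at all.

**Definition 3.3.** In a *reversible enzyme network*, the species are intermediates and forms, and the forms are partitioned into proteins. The network is a union of conversions
$$E+B\rightleftharpoons Z_1\rightleftharpoons\cdots\rightleftharpoons Z_l\rightleftharpoons E+B'\quad(l\ge0)\qquad\text{or}\qquad B\rightleftharpoons B' .$$
Here $B\ne B'$ are forms of one protein, and $E$ is a form of another. Each intermediate $Z_i$ occurs once, in one conversion. The forms of each protein are connected by conversions. The *binding graph* joins two proteins if they form an intermediate.

**Theorem 3.4.** *For a reversible enzyme network with a bipartite binding graph, (i), (ii) and (iii) are equivalent.*

The binding graph is bipartite whenever no protein is both an enzyme and a substrate. It is also bipartite for kinase cascades in which each layer has its own phosphatase.

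We now drop reversibility.

**Definition 3.5.** A *reactor* is a network $G$ with an ordered list $X_1,\dots,X_n$ of open species such that $G\setminus\{X_1,\dots,X_n\}$ is conservative and monostable. Put
$$G_k:=G\setminus\{X_{k+1},\dots,X_n\},\qquad 0\le k\le n. \tag{3.1}$$
A nonempty set $U\subseteq\{X_1,\dots,X_k\}$ is *autocatalytic in $G_k$* if some nonnegative combination of the vectors of non-flow reactions, each having a reactant in $U$, is positive on $U$ and zero on all other species of $G_k$.

The species of $G_0$ are entrapped in the reactor, like enzymes or promoters. There may be none.

**Theorem 3.6.** *If $G$ is a reactor and no $G_k$ has an autocatalytic set, then (i), (ii) and (iii) are equivalent.*

One suitable ordering of the open species is enough. The following corollary applies, for instance, to enzyme-driven reactors of the kind studied in [9].

**Corollary 3.7.** *Suppose that the non-flow reactions of a reactor conserve a positive mass, and that each of them has a single molecule on at least one side. Then the ordering by increasing mass satisfies the hypothesis of Theorem 3.6. Hence (i), (ii) and (iii) are equivalent.*

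The next theorem addresses Question 1.2.

**Theorem 3.8.** *Let $G$ be as in Theorem 3.6, or let $G$ be endotactic and generated by the empty set through the list $X_n,\dots,X_1$. Suppose that $G\setminus\{X_n\}$ does not admit multistationarity. Then $cap_{pos}(G)$ is finite and odd, and*
$$cap_{nondeg}(G)=cap_{pos}(G),\qquad cap_{stab}(G)=\frac{cap_{pos}(G)+1}{2}.$$

The hypothesis holds for the atoms of multistationarity [17] in these classes. The first equality is the conclusion of the Nondegeneracy Conjecture [19] for these networks.

The buffering hypothesis in Theorem 3.2 cannot be removed.

**Theorem 3.9.** *There is a reversible network $G$ with two species and four pairs of reactions such that $cap_{nondeg}(G)\ge3$ and $cap_{stab}(G)=1$.*

**Remark 3.10.** At a steady state, $\operatorname{Jac}_f=\mathcal N\operatorname{diag}(v)\mathcal A^\top\operatorname{diag}(1/x)$, where $v_j=\kappa_jx^{\alpha_j}$. Every positive $v\in\ker\mathcal N$ occurs in this way. So if $S=\mathbb R^s$, a network in Theorem 3.2 or 3.6 admits multistability if and only if
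$$\det\bigl(-\mathcal N\operatorname{diag}(v)\mathcal A^\top\bigr)\le0\quad\text{for some positive }v\in\ker\mathcal N .$$

**Example 3.11.** Consider the fully open network with non-flow reactions
$$X_1\to bX_n,\qquad X_i+X_{i+1}\to0\quad(1\le i<n).$$
None of these reactions produces $X_1$, so $X_1$ lies in no autocatalytic set. The first reaction therefore cannot be used, and the others produce nothing. Thus Theorem 3.6 applies. The network is multistationary exactly when $b>1$ and $n$ is odd [18, Theorem 6.4], so it is multistable exactly in those cases. This recovers the bistability proved in [22].

**Example 3.12.** Consider a gene network with entrapped promoter states and with open mRNAs, proteins and oligomers. Its non-flow reactions are transcription $D\to D+M$, translation $M\to M+P$, and reversible bindings $P+P'\rightleftharpoons P''$ and $D+P\rightleftharpoons D'$. List the proteins and oligomers by increasing size.

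No non-flow reaction with an open reactant produces an mRNA, so no autocatalytic set contains one. A binding or unbinding reaction with a reactant among $X_1,\dots,X_k$ cannot increase the number of protein subunits held in these species. Hence Theorem 3.6 applies to every such gene network.

**Example 3.13.** The fully open network $0\rightleftharpoons X_i$, $2X_i\to3X_i$ ($i=1,2$) has two independent quadratic equations. It admits four steady states, but only one stable steady state. Thus openness alone is not enough either.

## 4. Matrices and Univariate Functions

The first lemma is the inductive step of the Fisher–Fuller theorem [15].

**Lemma 4.1.** *Let $J$ be a real square matrix with $\det(-J)>0$. Suppose that deleting its last row and column leaves a Hurwitz matrix, possibly empty. Then $\operatorname{diag}(I,h)J$ is Hurwitz for all sufficiently small $h>0$.*

*Proof.* At $h=0$ there is a simple eigenvalue $0$, and all other eigenvalues have negative real parts. For small $h$ the others keep this property, and the eigenvalue near $0$ is real. It is negative because $\det(-\operatorname{diag}(I,h)J)=h\det(-J)>0$. ∎

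**Lemma 4.2.** *Let $\psi:(0,\infty)\to\mathbb R$ be analytic, positive near $0$ and negative near $\infty$. Then $\psi$ has a finite number $N\ge1$ of zeros. Put $q=\lceil\frac{N+1}2\rceil$. There are arbitrarily small $\theta$ such that $\psi+\theta$ has at least $2q-1$ simple zeros, at least $q$ of which have negative derivative.*

*Proof.* The zeros are isolated and lie in a compact set. Suppose that $\psi$ passes from positive to negative at $a$ zeros. It then passes from negative to positive at $a-1$ zeros. Let $b$ be the number of the remaining zeros, so that $N=2a-1+b$ and $q=a+\lceil b/2\rceil$.

The sign changes persist for small $\theta$. For one of the two signs of $\theta$, at least $\lceil b/2\rceil$ of the remaining zeros split into two sign changes of opposite directions. For small $\theta\ne0$, all these zeros lie in punctured neighborhoods of the old zeros, where $\psi'\neq0$. ∎

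## 5. Towers of Networks

Let $X_1,\dots,X_n$ be some of the species of $G$, and define $G_k$ by (3.1). We call the species of $G_0$ the *base species*.

**Definition 5.1.** The sequence $G_0,\dots,G_n$ is a *tower* if the following conditions hold.

- **(T1)** $G_0$ is monostable.
- **(T2)** Each $X_k$ has a buffer over $\{X_{k+1},\dots,X_n\}$.
- **(T3)** Fix $k\ge1$, rate constants, and a class of $G_k$. Among the points of this class at which all components of $f$ other than $f_k$ vanish, $f_k>0$ when $x_k$ is sufficiently small, and $f_k<0$ when $x_k$ is sufficiently large.

We fix a tower throughout this section. By (T2) and induction, the stoichiometric subspace of $G_k$ is $S_0\times\mathbb R^k$, where $S_0$ is that of $G_0$. The classes of $G_k$ are the sets $C\times\mathbb R^k_{>0}$, where $C$ is a class of $G_0$.

At a steady state of $G_k$, and for $i\le k$, take the principal submatrix of the Jacobian on the base species and $X_1,\dots,X_i$. Let $J_i$ be its restriction to $S_0\times\mathbb R^i$, and put
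$$D_i:=\det(-J_i).$$
Thus $D_k=\Delta$. After absorbing $x_{i+1},\dots,x_k$ into the rate constants, $J_i$ is the restricted Jacobian of $G_i$ at a steady state. In particular, $J_0$ is Hurwitz and $D_0>0$.

A steady state of $G_k$ is *nested* if $D_1,\dots,D_k>0$. We call $G_k$ *rigid* if, for all rate constants, each class contains exactly one steady state and it is nested. By (T1), $G_0$ is rigid.

### 5.1. Stability

**Lemma 5.2.** *If $G_k$ has $q$ nested steady states in one class, then $cap_{stab}(G_k)\ge q$.*

*Proof.* We choose $h_1,\dots,h_k>0$ successively so that $H_iJ_i$ is Hurwitz at all $q$ steady states, where $H_i=\operatorname{diag}(I,h_1,\dots,h_i)$. This holds for $i=0$. For the inductive step, apply Lemma 4.1 to the $q$ matrices $\operatorname{diag}(H_{i-1},1)J_i$, and take $h_i$ small enough for all of them.

Let $H=H_k$, let $h$ be its diagonal, and put $\kappa'_j=\kappa_jh^{\alpha_j}$. Then $f(\kappa';H^{-1}x)=f(\kappa;x)$. The $q$ points $H^{-1}x$ are therefore steady states for $\kappa'$. They lie in one class, since the base coordinates are unchanged. The matrix $H$ preserves $S_0\times\mathbb R^k$, so the new restricted Jacobian $J_kH$ is similar to $HJ_k$. ∎

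**Lemma 5.3.** *Suppose that $G_{k-1}$ has $q$ steady states in one class at which $D_1,\dots,D_{k-1}$ are nonzero. Then, for suitable rate constants, $G_k$ has $q$ steady states in one class at which these determinants have the same signs as before and $D_k$ has the sign of $D_{k-1}$.*

*Proof.* The buffer $\alpha\rightleftharpoons\alpha+pe_k$ is trivial in $G_{k-1}$. Give both its reactions the rate constant $1/\varepsilon$, and keep all other rate constants. Multiplying the last steady-state equation by $\varepsilon$ gives
$$p\,x^\alpha(1-x_k^p)+\varepsilon g(x)=0,$$
where $g$ does not depend on $\varepsilon$.

At $\varepsilon=0$, the given steady states, extended by $x_k=1$, solve the resulting system. Its restricted Jacobian is block triangular, with diagonal blocks $J_{k-1}$ and $-p^2x^\alpha$. By the implicit function theorem, the solutions and the signs of the determinants persist for small $\varepsilon>0$. ∎

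### 5.2. Steady states

**Lemma 5.4.** *Suppose that $G_{k-1}$ is rigid.*

*(a) The number $N=cap_{pos}(G_k)$ is finite and odd, and $cap_{nondeg}(G_k)=N$. For some rate constants, one class contains $\frac{N+1}2$ nested steady states. Moreover, $cap_{stab}(G_k)=\frac{N+1}2$.*

*(b) If $G_k$ is not rigid, then $N\ge3$, and $G_k$ admits a steady state with $D_1,\dots,D_{k-1}>0$ and $D_k<0$.*

*Proof.* Fix the rate constants and a class. Since $G_{k-1}$ is rigid, for each $t>0$ the class has exactly one point $\gamma(t)$ with $x_k=t$ at which all components of $f$ other than $f_k$ vanish. At this point $D_1,\dots,D_{k-1}>0$. Hence $\gamma$ is analytic, by the implicit function theorem.

Let $\kappa_+,\kappa_-$ be the rate constants of the buffer $\alpha\rightleftharpoons\alpha+pe_k$, and define
$$\psi(t):=\frac{f_k(\kappa;\gamma(t))}{p\,\gamma(t)^\alpha}=\psi_0(t)+\kappa_+-\kappa_-t^p. \tag{5.1}$$
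The buffer changes only $X_k$, so $\gamma$ and $\psi_0$ do not depend on $\kappa_\pm$. The steady states in the class correspond to the zeros of $\psi$. By (T3), Lemma 4.2 applies to $\psi$.

The derivative of $f_k(\kappa;\gamma(t))$ is the Schur complement of $J_{k-1}$ in $J_k$. So at a zero of $\psi$,
$$D_k=-p\,\gamma(t)^\alpha\,\psi'(t)\,D_{k-1}. \tag{5.2}$$
Thus a steady state is nondegenerate exactly when $\psi'\ne0$, and nested exactly when $\psi'<0$.

(a) By (5.1), a small change of $\kappa_+$ adds a constant to $\psi$. If a class has $N'$ steady states, Lemma 4.2 therefore gives
$$cap_{nondeg}(G_k)\ge2\left\lceil\tfrac{N'+1}2\right\rceil-1\ge N' .$$
The left side is finite by Bézout's theorem, so $N$ is finite. Taking $N'=N$ shows that $N$ is odd and equals $cap_{nondeg}(G_k)$.

Lemma 4.2 also gives $\frac{N+1}2$ nested steady states. Hence $cap_{stab}(G_k)\ge\frac{N+1}2$ by Lemma 5.2. Conversely, a stable steady state has $\psi'<0$ by (5.2), and two such zeros have another zero between them. This gives the reverse inequality.

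(b) If $\psi'<0$ at every zero, for all parameters, then $\psi$ always has exactly one zero and $G_k$ is rigid. So for some parameters there is a zero $t_*$ with $\psi'(t_*)\ge0$.

For small $\theta>0$, replace $(\kappa_+,\kappa_-)$ by $(\kappa_+-\theta t_*^p,\ \kappa_--\theta)$. This adds $\theta(t^p-t_*^p)$ to $\psi$, so $t_*$ becomes a zero with positive derivative. By (5.2), $D_k<0$ there. By (T3), there is a further zero on each side of $t_*$. ∎

### 5.3. A dichotomy

**Theorem 5.5.** *If $G_n$ is rigid, then it satisfies none of (i), (ii), (iii). Otherwise it satisfies all three.*

*Proof.* The first assertion follows from the definition. For the second, let $k\ge1$ be the least index such that $G_k$ is not rigid. By Lemma 5.4, $G_k$ admits two nested steady states in one class. Repeated use of Lemma 5.3 shows that $G_n$ does too. Lemma 5.2 gives (iii), and hence (i). Applying Lemma 5.3 to the steady state in Lemma 5.4(b) gives (ii). ∎

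## 6. Sign Conditions

### 6.1. Endotactic networks

The following comparison of monomials along a sequence is of the kind used in [1, 16].

**Lemma 6.1.** *Let $G$ be endotactic, let $\kappa^{(l)}$ converge to a positive vector, and let $x^{(l)}\in\mathbb R^s_{>0}$. After passing to a subsequence, there is a vector $u$ with the following properties.*

*(a) The coordinate $x_i^{(l)}$ tends to $\infty$, to a positive number, or to $0$, according as $u_i>0$, $u_i=0$, or $u_i<0$.*

*(b) Either $u\in S^\perp$, or $u\cdot f(\kappa^{(l)};x^{(l)})<0$ for all large $l$.*

*Proof.* Let $\mathcal Q$ consist of the unit vectors and the differences $\alpha_j-\alpha_{j'}$. Pass to a subsequence along which $q\cdot\log x^{(l)}$ converges in $[-\infty,\infty]$ for each $q\in\mathcal Q$. Let $V$ be spanned by those $q$ with a finite limit. The orthogonal projection of $\log x^{(l)}$ onto $V$ is bounded.

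Let $u$ be the projection of $\log x^{(l)}$ onto $V^\perp$ for one sufficiently large $l$. Then $q\cdot u$ is positive, zero or negative according as the limit of $q\cdot\log x^{(l)}$ is $+\infty$, finite or $-\infty$. This proves (a).

Suppose that $u\notin S^\perp$, and consider $u\cdot f=\sum_j\kappa_jx^{\alpha_j}(u\cdot\nu_j)$. Some term is nonzero. Since $G$ is endotactic, each positive term is negligible, along the sequence, compared with some negative term. The sum is therefore eventually negative. ∎

**Lemma 6.2.** *If $G$ is endotactic and satisfies (T2), then it satisfies (T3).*

*Proof.* Otherwise, for some $G_k$, there is a sequence along which all components of $f$ other than $f_k$ vanish, and either $x_k\to0$ with $f_k\le0$, or $x_k\to\infty$ with $f_k\ge0$. Apply Lemma 6.1 to $G_k$. Then $u_k\ne0$, and $e_k$ lies in the stoichiometric subspace. Hence $u\cdot f<0$ eventually. But $u\cdot f=u_kf_k\ge0$. ∎

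The next lemma is close to the existence theorem of Boros [4] and to the determinant criterion of [6].

**Lemma 6.3.** *Let $G$ be endotactic, and let $\mathcal E$ be the set of pairs $(\kappa,x)$ such that $x$ is a steady state for $\kappa$. The map*
$$\pi:\mathcal E\to\mathbb R^m_{>0}\times W(\mathbb R^s_{>0}),\qquad(\kappa,x)\mapsto(\kappa,Wx),$$
*is proper. Moreover, (i) implies (ii).*

*Proof.* Suppose that $\pi(\kappa^{(l)},x^{(l)})\to(\kappa,W\bar x)$, with $\kappa$ and $\bar x$ positive. Take $u$ from Lemma 6.1. Since $f=0$ along the sequence, $u\in S^\perp$, and so $u\cdot x^{(l)}\to u\cdot\bar x$.

If some $u_i>0$, then $u\cdot x^{(l)}\to\infty$. If $u\le0$ and $u\neq0$, then $u\cdot x^{(l)}\to0$, while $u\cdot\bar x<0$. Both cases are impossible. Thus $u=0$, and a subsequence converges in $\mathcal E$. This proves properness.

The substitution $v_j=\kappa_jx^{\alpha_j}$ identifies $\mathcal E$ with $(\ker\mathcal N\cap\mathbb R^m_{>0})\times\mathbb R^s_{>0}$. So $\mathcal E$ is empty or is a connected manifold of dimension $m+d$. The kernel of $d\pi$ is $\{0\}\times\ker(\operatorname{Jac}_f|_S)$.

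If $\mathcal E$ is nonempty and (ii) fails, then $\pi$ is a proper local diffeomorphism, hence a covering of a convex set. Since $\mathcal E$ is connected, $\pi$ is injective, and (i) fails. ∎

### 6.2. Reactors

**Lemma 6.4.** *If $G$ is a reactor and no $G_k$ has an autocatalytic set, then $G_0,\dots,G_n$ is a tower.*

*Proof.* Condition (T1) is assumed, and the flow reactions give (T2). Suppose that (T3) fails for $G_k$, and take a sequence as in the proof of Lemma 6.2. The base coordinates are bounded because $G_0$ is conservative. After passing to a subsequence, the coordinates in some set $U\subseteq\{X_1,\dots,X_k\}$ tend to infinity and the others are bounded.

Suppose first that $U\ne\emptyset$. Put $k'=k$ if $x_k\to\infty$, and $k'=k-1$ if $x_k\to0$. Then $f_i\ge0$ on $U$, and $f_i=0$ for the other species of $G_{k'}$. Let $g$ be the part of $f$ that comes from the non-flow reactions. Removing the flow terms shows that $g_i\to+\infty$ on $U$, and that $g_i$ is bounded for the other species of $G_{k'}$.

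The set $U$ is not autocatalytic in $G_{k'}$. By Motzkin's theorem of the alternative, there is a vector $z$, supported on the species of $G_{k'}$, such that
$$z_U\ge0,\qquad z_U\ne0,\qquad z\cdot\nu_j\le0$$
for every non-flow reaction $j$ with a reactant in $U$. The other non-flow reactions have bounded rates, so $z\cdot g$ is bounded above. The preceding paragraph gives $z\cdot g\to+\infty$, a contradiction.

Hence $U=\emptyset$, so $x_k\to0$ and $f_k\le0$. Every reaction that consumes $X_k$ now has rate $O(x_k)$, while the inflow of $X_k$ is a positive constant. Thus $f_k>0$ eventually, again a contradiction. ∎

## 7. Multistability

We first deal with conservation laws and intermediates. Part (b) of Lemma 7.1 is a case of the theorem in [2], and Lemma 7.2 is a case of the theory in [14]. We include the short proofs.

**Lemma 7.1.** *Let $G$ be any network. For every reservoir set $T$, the network $G\setminus T$ has no conservation laws. Moreover:*

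*(a) If $G$ satisfies (ii), then $G\setminus T$ satisfies (ii) for some reservoir set $T$.*

*(b) If $G\setminus T$ satisfies (iii) for some reservoir set $T$, then so does $G$.*

*Proof.* Let $T$ be a set of $d$ species, with complement $U$. Then $T$ is a reservoir set exactly when the projection $S\to\mathbb R^U$ is bijective. Equivalently, the rows of $\mathcal N$ indexed by $U$ are independent. This gives the first assertion.

(a) The image of $\operatorname{Jac}_f$ lies in $S$. Hence $\Delta$ is the sum of the principal minors of $-\operatorname{Jac}_f$ of order $\dim S$. The minor on $U$ vanishes unless its complement $T$ is a reservoir set. In that case it equals the determinant $\Delta$ of $G\setminus T$ at the restricted steady state. Reservoir sets exist, so if the sum is nonpositive, one of these terms is nonpositive.

(b) Write $S=\{(u,\Lambda u):u\in\mathbb R^U\}$. Suppose that $G\setminus T$ has two stable steady states for $\kappa$. Give $G$ the rate constants $\kappa_j\varepsilon^{|\alpha_{j,T}|}$, where $|\alpha_{j,T}|$ is the sum of the entries of $\alpha_j$ on $T$. On the class $x=(u,\varepsilon^{-1}\mathbf 1+\Lambda u)$, the system is
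$$\dot u=\sum_j\kappa_j\,u^{\alpha_{j,U}}(\mathbf 1+\varepsilon\Lambda u)^{\alpha_{j,T}}\,\nu_{j,U}.$$
At $\varepsilon=0$ this is the system of $G\setminus T$. The two stable steady states persist for small $\varepsilon>0$. ∎

**Lemma 7.2.** *Let $G$ have no conservation laws. Suppose that a species $Z$ occurs only in $\alpha\rightleftharpoons Z\rightleftharpoons\beta$, where $\alpha$ and $\beta$ do not contain $Z$. Let $G'$ be obtained by replacing these reactions with $\alpha\rightleftharpoons\beta$. Then $G'$ has no conservation laws. If $G$ satisfies (ii), so does $G'$. If $G'$ satisfies (iii), so does $G$.*

*Proof.* The stoichiometric subspace of $G$ is spanned by that of $G'$ and one further vector. This gives the first assertion.

Let $a,b$ be the rate constants of $\alpha\to Z$ and $\beta\to Z$, and let $a',b'$ be those of their reverses. The equation for $Z$ gives $z=(ax^\alpha+bx^\beta)/(a'+b')$. Substitution yields the system of $G'$, with rate constants $ab'/(a'+b')$ and $ba'/(a'+b')$ for $\alpha\rightleftharpoons\beta$. The steady states correspond bijectively, and the Schur complement formula gives $\Delta_G=(a'+b')\Delta_{G'}$. This proves the assertion about (ii).

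Now suppose that $G'$ has two stable steady states, with rate constants $\kappa_+,\kappa_-$ for $\alpha\rightleftharpoons\beta$. Take $a=2\kappa_+$, $b=2\kappa_-$ and $a'=b'=1/\varepsilon$. At each of the two states, the Jacobians of $G$ and $G'$ have the form
$$J=\begin{pmatrix}-2/\varepsilon&R\\ C/\varepsilon&K\end{pmatrix},\qquad J'=K+\tfrac12CR,$$
with $R,C,K$ independent of $\varepsilon$. As $\varepsilon\to0$, we have $\varepsilon\det(\lambda I-J)\to2\det(\lambda I-J')$. Thus all but one of the eigenvalues of $J$ converge to those of $J'$. The trace shows that the last one tends to $-\infty$. ∎

**Proof of Theorem 3.2.** Clearly (iii) implies (i), and (i) implies (ii) by Lemma 6.3.

Assume (ii), and choose $T$ by Lemma 7.1(a). Since $T$ generates $G$, we can label the other species so that the list in Definition 3.1 is $X_n,\dots,X_1$. Then $G\setminus T$ satisfies (T1) and (T2), with no base species. It satisfies (T3) by Lemma 6.2. By Theorem 5.5, $G\setminus T$ admits multistability. By Lemma 7.1(b), so does $G$. ∎

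**Proof of Theorem 3.4.** The network is reversible, so again it suffices to show that (ii) implies (iii). Choose $T$ by Lemma 7.1(a). Remove the remaining intermediates of $G\setminus T$ one at a time, as in Lemma 7.2, and call the result $H$. Then $H$ is reversible and satisfies (ii).

We claim that the empty set generates $H$. Given this, $H$ satisfies (iii) by Theorem 3.2, and then $G$ does by Lemmas 7.2 and 7.1(b).

The subspace $S$ is spanned by the differences of forms of the same protein and by the vectors $e_Z-e_E-e_B$, one for each intermediate. So we may take the rows of $W$ to be the total amounts of the proteins. The column of a form of $P$ is $e_P$. The column of an intermediate of $P$ and $P'$ is $e_P+e_{P'}$.

Form a multigraph on the proteins and an extra root. For each form of $P$ in $T$, join $P$ to the root. For each intermediate of $P$ and $P'$ in $T$, join $P$ to $P'$. Change the signs of the rows of $W$ on one side of the bipartition. The columns indexed by $T$ then form an oriented incidence matrix of this multigraph, with the root row deleted. This matrix is invertible, so the multigraph is a spanning tree. In particular, each conversion has at most one intermediate in $T$.

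Let $\mathcal R$ consist of the forms in $T$ together with those in a maximal list of species of $H$, each having a buffer over its predecessors. Suppose that $B\in\mathcal R$, and consider a conversion between $B$ and $B'$.

- If it has no intermediate in $T$, it becomes a reversible pair that changes only $B$ and $B'$. By maximality, $B'\in\mathcal R$.
- If it has an intermediate in $T$, it becomes $E+B\rightleftharpoons0\rightleftharpoons E+B'$, with the forms in $T$ erased. The first pair gives $E\in\mathcal R$, and then the second gives $B'\in\mathcal R$.

Hence $\mathcal R$ contains all forms of a protein as soon as it contains one. It contains the proteins adjacent to the root. Every other edge of the tree gives a pair $E+B\rightleftharpoons0$, so $E\in\mathcal R$ if and only if $B\in\mathcal R$. Following the tree, we find that $\mathcal R$ contains every form. This proves the claim. ∎

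**Proof of Theorem 3.6.** Combine Lemma 6.4 and Theorem 5.5. ∎

**Proof of Corollary 3.7.** Let $\mu$ be the mass vector, and order the open species by increasing mass. Fix $k$. Let $z$ equal $\mu$ on $X_1,\dots,X_k$ and vanish elsewhere. It suffices to show that $z\cdot(\beta-\alpha)\le0$ for every non-flow reaction $\alpha\to\beta$ with a reactant among $X_1,\dots,X_k$.

If $\alpha$ is a single molecule, then $z\cdot\beta\le\mu\cdot\beta=\mu\cdot\alpha=z\cdot\alpha$.

Otherwise $\beta$ is a single molecule. If it is not among $X_1,\dots,X_k$, then $z\cdot\beta=0$. If it is, then $\alpha$ contains no base species, because $G_0$ is conservative. Every reactant is strictly lighter than the product, so it is among $X_1,\dots,X_k$. Thus $z\cdot\alpha=z\cdot\beta$. ∎

**Proof of Theorem 3.8.** By Lemma 6.2 or 6.4, the sequence $G_0,\dots,G_n$ is a tower. Theorem 5.5, applied to $G_0,\dots,G_{n-1}$, shows that $G_{n-1}$ is rigid. The conclusion is Lemma 5.4(a). ∎

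## 8. A Reversible Network without Multistability

**Proof of Theorem 3.9.** We construct a network whose steady states, whenever there are several, lie close together and are all unstable.

We use logarithmic coordinates $\xi$, and write $F(\xi)=\sum_j\kappa_je^{\alpha_j\cdot\xi}\nu_j$ and $M=-DF$. Since $\operatorname{Jac}_f=-M\operatorname{diag}(1/x)$, a steady state is unstable if both diagonal entries of $M$ are negative.

We may use complexes in $\mathbb Q^2$. Indeed, a common dilation and translation makes them nonnegative integer vectors. This gives a bijection of steady states and multiplies $M$ at each of them by a positive number.

*Step 1: the network.* For $r=1,\dots,4$, let
$$(\sigma_1,\dots,\sigma_4)=\left(\tfrac23,\tfrac34,\tfrac43,\tfrac32\right),\qquad n_r=(1,\sigma_r)^\top,\qquad\mu_r=\prod_{q\ne r}(\sigma_r-\sigma_q)^{-1}.$$
Then $\sum_r\mu_r\sigma_r^i=0$ for $i=0,1,2$. For rational $\eta\in[0,1]$, choose rational $a_r,b_r$, depending affinely on $\eta$, such that
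$$\sum_r\mu_ra_r(1,\sigma_r,\sigma_r^2)=(1,0,\eta),\qquad\sum_r\mu_rb_r(1,\sigma_r,\sigma_r^2)=(3,1,0). \tag{8.1}$$
This is possible because the Vandermonde matrix has rank three. For a small rational $\varepsilon>0$, put $y_r=\varepsilon(a_r,b_r)^\top$, and consider
$$y_r\rightleftharpoons y_r+\operatorname{sign}(\mu_r)\,n_r,\qquad r=1,\dots,4. \tag{8.2}$$
The network $G$ is obtained by applying $Q=\begin{pmatrix}2&1\\1&2\end{pmatrix}$ to all complexes. This replaces $F(\xi)$ by $QF(Q^\top\xi)$ and $M$ by $QMQ^\top$. We compute with (8.2), and call a steady state unstable if the corresponding steady state of $G$ is unstable.

*Step 2: steady states with $\det M\le0$.* At a steady state, let $w_r$ be the rate of the $r$th backward reaction, and let $j_r+w_r$ be that of the forward reaction. The steady-state equations say that $j_r=|\mu_r|(\zeta_1+\sigma_r\zeta_2)$ for some $\zeta\in\mathbb R^2$. The pairs $(\zeta,w)$ that occur are exactly those with $w_r>\max(0,-j_r)$. By (8.1),
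$$M=-\varepsilon\begin{pmatrix}\zeta_1&3\zeta_1+\zeta_2\\ \eta\zeta_2&\zeta_1\end{pmatrix}+\sum_rw_rn_rn_r^\top .$$
Put $\tau_r=3-\sigma_r-\sigma_r^{-1}\in\{\frac56,\frac{11}{12}\}$. Then
$$\det M=\varepsilon^2\bigl(\zeta_1^2-\eta\zeta_2(3\zeta_1+\zeta_2)\bigr)+\varepsilon\sum_rw_r\sigma_r\bigl((1+\eta)\zeta_2+\tau_r\zeta_1\bigr)+\sum_{r<q}w_rw_q(\sigma_r-\sigma_q)^2. \tag{8.3}$$
This is positive if $\zeta=0$. Otherwise, scale all rates so that $|\zeta|=1$.

The sign of $j_r$ is that of $\zeta_2+\sigma_r^{-1}\zeta_1$. Two of the numbers $\sigma_r^{-1}$ lie below all the $\tau_q$, and two lie above. So the unit circle is covered by two open sets: one where at least two $j_r$ are negative, and one where all $\zeta_2+\tau_r\zeta_1$ are positive. Choose compact subsets $K_1$ and $K_2$ of these sets that still cover the circle.

On $K_1$, two of the $w_r$ are bounded away from zero. The last sum in (8.3) is then at least $c(1+\sum w_r)$ for some $c>0$, while the other terms are $O(\varepsilon)(1+\sum w_r)$. Fix $\varepsilon$ so small that $\det M>0$ on $K_1$ for all $\eta\in[0,1]$.

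On $K_2$, for small $\eta$, the inequality $\det M\le0$ implies
$$\varepsilon\zeta_1^2+c'\sum_rw_r\le4\varepsilon\eta,$$
with $c'>0$ independent of $\eta$. Also $(0,-1)\notin K_2$. Hence, uniformly over all steady states with $\det M\le0$,
$$\zeta\to(0,1)\quad\text{and}\quad w\to0\qquad\text{as }\eta\to0. \tag{8.4}$$
For every $\eta>0$, taking $\zeta=(0,1)$ and small $w$ gives a steady state with $\det M<0$.

*Step 3: the limiting field.* For $\eta=0$ and small $t$, let
$$F_t(\xi)=\sum_r\mu_r(t+\sigma_r)e^{y_r\cdot\xi}n_r .$$
Then $F_t(0)=0$ and $\det DF_t(0)=\varepsilon^2t^2$. We show that $0$ is the only zero of $F_t$ in a fixed small ball.

At such a zero, $(t+\sigma_r)e^{y_r\cdot\xi}=\rho(t'+\sigma_r)$ for all $r$, with some $\rho>0$ and some small $t'$. Take logarithms, multiply by $\mu_r\sigma_r^2$, and sum. By (8.1), this gives $\chi(t)=\chi(t')$, where
$$\chi(t)=\sum_r\mu_r\sigma_r^2\log(t+\sigma_r),\qquad\chi'(t)=-\frac{t^2}{\prod_r(t+\sigma_r)} .$$
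So $t=t'$, and $y_r\cdot\xi$ does not depend on $r$. Summing with the weights $\mu_r$ and $\mu_r\sigma_r$ gives $\xi_1+3\xi_2=\xi_2=0$, as required.

By homotopy invariance, $0$ is an isolated zero of $F_0$ of index $+1$. Moreover, $DF_0(0)=\varepsilon e_1e_2^\top$, so both diagonal entries of $Q\,DF_0(0)\,Q^\top$ equal $2\varepsilon$. Choose $R>0$ such that, on the ball $|\xi|\le3R$, these entries stay positive and $F_0$ has no other zero.

*Step 4: counting.* Let $p$ be a steady state with $\det M\le0$. By (8.4), the normalized field $F(p+\cdot)$ tends to $F_0$ in $C^1$ on this ball as $\eta\to0$, uniformly in $p$ and the rate constants. Fix a small rational $\eta>0$. Then the steady states within distance $3R$ of $p$ all lie at distance less than $R$ from $p$, are all unstable, and have total index $1$. Call them a *cluster*.

Two clusters that meet are equal, by the triangle inequality. Every steady state outside the clusters has $\det M>0$, and hence index $1$.

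By the properness in Lemma 6.3, the set of steady states is compact, and its total index does not depend on the rate constants. When all rate constants equal $1$, we have $\xi\cdot F(\xi)<0$ for $\xi\ne0$. So the total index is $1$. It follows that the steady states always consist of a single point or a single cluster. In particular, $cap_{stab}(G)\le1$. Equality holds because, for unit rate constants, $QMQ^\top$ is positive definite at $\xi=0$.

Finally, choose rate constants with a steady state at which $\det M<0$. By Sard's theorem for $\pi$, a small perturbation keeps such a state and makes all steady states nondegenerate. One has index $-1$ and the total index is $1$, so there are at least three. ∎

## 9. Discussion

For the networks in Theorems 3.2, 3.4 and 3.6, deciding multistability requires no separate stability analysis. Example 3.13 and Theorem 3.9 show that neither openness nor reversibility suffices by itself. Our conditions are sufficient, and we do not characterize all networks for which the equivalence holds.

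Three cases remain open. The first is that of all fully open networks whose non-flow reactions conserve mass. Theorem 3.6 needs a suitable ordering, and none exists for the cycle $X_1+X_2\to2X_1$, $X_2+X_3\to2X_2$, $X_3+X_1\to2X_3$. The second is that of closed enzyme networks with irreversible catalytic steps, to which Lemma 6.2 does not apply. The third is that of reactors in which all outflow rate constants must be equal. Lemma 5.2 changes these constants independently; see [21] for equal and independent removal rates in small networks.

The formula in Theorem 3.8 also needs its minimality hypothesis. Two disjoint copies of the network $0\rightleftharpoons X$, $2X\rightleftharpoons3X$ admit nine steady states, but only four stable ones. We do not know whether $cap_{stab}(G)$ must tend to infinity with $cap_{nondeg}(G)$ among fully open reversible networks.

## References

[1] D. F. Anderson, *A proof of the global attractor conjecture in the single linkage class case*, SIAM J. Appl. Math. 71 (2011).

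[2] M. Banaji, B. Boros, and J. Hofbauer, *Adding species to chemical reaction networks: preserving rank preserves nondegenerate behaviours*, arXiv:2112.06801.

[3] M. Banaji and C. Pantea, *The inheritance of nondegenerate multistationarity in chemical reaction networks*, arXiv:1608.08400.

[4] B. Boros, *Existence of positive steady states for weakly reversible mass-action systems*, SIAM J. Math. Anal. 51 (2019).

[5] B. L. Clarke, *Stability of complex reaction networks*, Adv. Chem. Phys. 43 (1980).

[6] C. Conradi, E. Feliu, M. Mincheva, and C. Wiuf, *Identifying parameter regions for multistationarity*, PLoS Comput. Biol. 13 (2017).

[7] G. Craciun and M. Feinberg, *Multiple equilibria in complex chemical reaction networks: I. The injectivity property*, SIAM J. Appl. Math. 65 (2005).

[8] G. Craciun, F. Nazarov, and C. Pantea, *Persistence and permanence of mass-action and power-law dynamical systems*, SIAM J. Appl. Math. 73 (2013).

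[9] G. Craciun, Y. Tang, and M. Feinberg, *Understanding bistability in complex enzyme-driven reaction networks*, Proc. Natl. Acad. Sci. USA 103 (2006).

[10] M. Feinberg, *Foundations of Chemical Reaction Network Theory*, Springer, 2019.

[11] E. Feliu and M. Helmer, *Multistationarity and bistability for fewnomial chemical reaction networks*, arXiv:1807.02991.

[12] E. Feliu, O. Henriksson, and B. Pascual-Escudero, *The generic geometry of steady state varieties*, arXiv:2412.17798.

[13] E. Feliu, A. D. Rendall, and C. Wiuf, *A proof of unlimited multistability for phosphorylation cycles*, Nonlinearity 33 (2020).

[14] E. Feliu and C. Wiuf, *Simplifying biochemical models with intermediate species*, J. R. Soc. Interface 10 (2013).

[15] M. E. Fisher and A. T. Fuller, *On the stabilization of matrices and the convergence of linear iterative processes*, Proc. Cambridge Philos. Soc. 54 (1958).

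[16] M. Gopalkrishnan, E. Miller, and A. Shiu, *A geometric approach to the global attractor conjecture*, SIAM J. Appl. Dyn. Syst. 13 (2014).

[17] B. Joshi and A. Shiu, *Atoms of multistationarity in chemical reaction networks*, J. Math. Chem. 51 (2013).

[18] B. Joshi and A. Shiu, *A survey of methods for deciding whether a reaction network is multistationary*, arXiv:1412.5257.

[19] B. Joshi and A. Shiu, *Which small reaction networks are multistationary?*, arXiv:1603.06441.

[20] Y. Liang, X. Tang, and Q. Zhang, *Multistability of bi-reaction networks*, arXiv:2405.05103.

[21] B. Peng, *Bistability with equal and independent removal in small bimolecular networks*, arXiv:2610.32739.

[22] X. Tang and J. Wang, *Bistability of sequestration networks*, arXiv:1906.00162.

[23] X. Tang and J. Zhang, *The ubiquity of three steady states: minimal multistable zero-one reaction networks*, arXiv:2608.01116.

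[24] X. Tang and Z. Zhang, *Multistability of reaction networks with one-dimensional stoichiometric subspaces*, arXiv:2012.15437.

[25] A. Torres and E. Feliu, *Symbolic proof of bistability in reaction networks*, arXiv:1909.13608.

[26] N. Vassena, *Mass action systems: two criteria for Hopf bifurcation without Hurwitz*, arXiv:2402.18188.
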